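\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ha}{\mathsf{HA}}
\newcommand{\pa}{\mathsf{PA}}
\newcommand{\el}{\mathsf{EL}}
\newcommand{\izf}{\mathsf{IZF}}
\newcommand{\ipc}{\mathsf{IPC}}
\newcommand{\AC}{\mathrm{AC}_{00}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\LEM}[1]{{#1}\text{-}\mathrm{LEM}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\vp}{\varphi}
\newcommand{\lr}{\leftrightarrow}

\title{Decidability of derivability and conservation\\ between semi-classical principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

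\begin{document}
\maketitle

\begin{abstract}
We give a complete and effective method for comparing the principles obtained by restricting propositional laws to classes of prenex formulas.
For any finite set of such principles, of arbitrary levels, we determine which propositional combinations of $\Sigma_{k+1}$ formulas it proves over $\ha+\LEM{\Sigma_k}$.
Over this base, derivability of a $\Sigma_{k+1}$-principle is decidable, and every failure is witnessed by a finite Kripke frame.
For these combinations, conservation between any two of the theories and closure under rules are decidable as well, and each conservation theorem for $\pa$ is equivalent to an explicit finite set of principles.
We also decide the implications between propositional omniscience principles over $\izf$, with and without dependent choice.
The answers over $\ha$, $\izf$ and $\izf+\DC$ are pairwise different.
\end{abstract}

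\section{Introduction}
A law of classical logic can be restricted to a class of prenex formulas, and the resulting principles form a hierarchy between intuitionistic arithmetic $\ha$ and classical arithmetic $\pa$.
Akama et al.~\cite{ABHK} identified and separated the main members of this hierarchy.
Fujiwara and Kurahashi refined it \cite{FK2} and connected it with conservation \cite{FK}.
Writing $\ha_k$ for $\ha+\LEM{\Sigma_k}$, the basic fact is the following (see also \cite{Ber}).

\begin{proposition}[{\cite[Proposition 1.1]{FK}}]\label{prop:cons}
$\pa$ is $\Pi_{k+2}$-conservative over $\ha_k$.
\end{proposition}

For a list of formula classes, they went on to characterize the theories over which $\pa$ is conservative.
In this line of work each implication has its own proof and each non-implication its own model.
The closest general result is due to Fujiwara, Ishihara, Nemoto, Suzuki and Yokoyama \cite{FINSY}, who gave a sufficient condition for underivability in terms of finite ``extended frames''.
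In constructive reverse mathematics (see \cite{Die}), Hendtlass and Lubarsky \cite{HL} separated many omniscience principles by individually chosen models of set theory.
One would like a method that settles all questions of this form, positive and negative.
We provide one.

By a \emph{principle} we mean a propositional formula each of whose variables is required to range over some class $\Sigma_m$ or $\Pi_m$.
For a propositional formula $B$, let $B[\Sigma_{k+1}]$ be the class of its substitution instances by $\Sigma_{k+1}$ formulas.

\begin{theorem}\label{thm:A}
There is an algorithm which, given $k$, finite sets $\A,\A'$ of principles and propositional formulas $B,B'$, decides
\begin{enumerate}
\item whether $\ha_k+\A$ proves all of $B[\Sigma_{k+1}]$;
\item whether $\ha_k+\A$ is $B[\Sigma_{k+1}]$-conservative over $\ha_k+\A'$;
\item whether $\ha_k+\A$ is closed under the rule $B/B'$ for $\Sigma_{k+1}$ formulas.
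\end{enumerate}
\end{theorem}

The principles in $\A$ and $\A'$ may have any levels.
The base $\ha_k$ can be replaced by $\ha$ in item 1 whenever the conclusion implies $\LEM{\Sigma_k}$, as all conclusions of level $k+1$ in \cite{ABHK} do.

Our second theorem concerns \emph{omniscience principles}, that is, propositional laws for statements $\exists i\,\alpha(i)\ne0$ about sequences.
Examples are LPO, WLPO, LLPO, Markov's principle and its disjunctive weakening.

\begin{theorem}\label{thm:B}
It is decidable whether a finite set of omniscience principles implies another such principle over $\izf$, and also over $\izf+\DC$.
The first relation is unchanged if $\izf$ is weakened to elementary analysis with unique choice, and the second if $\izf+\DC$ is weakened to elementary analysis with countable choice.
\end{theorem}

In Section \ref{sec:models}, we turn finite frames labelled by trees into models of semi-classical arithmetic.
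The construction is Smory\'nski's \cite{Smo}, and the frames are essentially the extended frames of \cite{FINSY}.
What we add is control over all prenex classes at once.

In Section \ref{sec:complete}, we prove that these models are complete, even for individual formulas.
Proposition \ref{prop:cons} is the main tool.
The result extends Visser's analysis of $\Sigma_1$-substitutions over $\ha$ \cite{Vis} to all the theories $\ha_k+\A$.
In Section \ref{sec:cons}, we deduce Theorem \ref{thm:A} and compute the least theory for each conservation theorem about $\pa$.

In Section \ref{sec:choice}, we prove Theorem \ref{thm:B}.
Countable choice keeps producing new instances of the premises, and an ordinal assignment shows that a finite countermodel can still be extracted.
In Section \ref{sec:compare}, we compare the three decision problems and state what is left open.

\section{Framework}
We use the formulation of $\ha$ in \cite{FK}, with symbols for all primitive recursive functions and with $\Sigma_0=\Pi_0$ the quantifier-free formulas.
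Membership in $\Sigma_m$ and $\Pi_m$ is understood up to equivalence in $\ha$.
Then $\Sigma_m$ is closed under $\land$ and $\lor$, $\Pi_m$ is closed under $\land$, and both are contained in $\Sigma_{m+1}\cap\Pi_{m+1}$ \cite{FK1}.
For $\theta\in\Pi_k$, the theory $\ha_k$ proves that $\theta$ is decidable and that $\neg\theta$ is equivalent to the dual $\theta^\perp\in\Sigma_k$.
Over $\ha_k$, the $\Pi_{k+1}$ formulas are exactly the negations of $\Sigma_{k+1}$ formulas (see \cite[Remark 5.3]{FK}).
We fix $k\ge0$.
Our metatheory is $\mathsf{ZFC}$, and statements about $\izf$ presuppose that $\mathsf{ZF}$ is consistent.

\begin{lemma}\label{lem:imp}
Let $\sigma\in\Sigma_{k+1}$.
\begin{enumerate}
\item If $\psi\in\Sigma_{k+j}$, then $\sigma\to\psi$ is equivalent in $\ha_k$ to a $\Pi_{k+j+1}$ formula.
\item If $\psi\in\Sigma_{k+1}$ and $\pa\vdash\sigma\to\psi$, then $\ha_k\vdash\sigma\to\psi$.
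\end{enumerate}
\end{lemma}
\begin{proof}
If $\sigma$ is $\exists u\,\theta$ with $\theta\in\Pi_k$, then $\sigma\to\psi$ is equivalent to $\forall u(\theta^\perp\lor\psi)$.
Item 2 follows from item 1 and Proposition \ref{prop:cons}.
\end{proof}

\begin{definition}
A \emph{principle} is a propositional formula together with a \emph{sort} $\Sigma_m$ or $\Pi_m$ for each of its variables.
As an axiom scheme, it consists of the universal closures of all substitution instances that respect the sorts.
\end{definition}

For example, $\LEM{\Delta_m}$ is $(p\lr p')\to p\lor\neg p$ with $p$ of sort $\Sigma_m$ and $p'$ of sort $\Pi_m$.
The letters $\A,\A'$ denote finite sets of principles.

A \emph{tree} is a finite partial order $T$ with a least element $r$, in which the predecessors of every element form a chain.
Take propositional variables $q_t$ for $t\in T$, and put
\[
\Theta_T:=q_r\land\bigwedge_{t\le u}(q_u\to q_t)\land\bigwedge_{t,u\text{ incomparable}}\neg(q_t\land q_u).
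\]
A \emph{$T$-frame} is a partial order $X$ with a monotone map $\ell:X\to T$, called its labelling.
We view it as a propositional Kripke model in which $x\Vdash q_t$ iff $t\le\ell(x)$.
These are exactly the Kripke models of $\Theta_T$.

Let $R_n$ be the tree of repetition-free sequences from $\{1,\dots,n\}$, ordered by extension.
The next lemma is Rosser's witness comparison.

\begin{lemma}\label{lem:race}
For $\xi_1,\dots,\xi_n\in\Sigma_{k+1}$, there are $\zeta_s\in\Sigma_{k+1}$ $(s\in R_n)$ such that $\ha_k$ proves $\Theta_{R_n}(\vec\zeta\,)$ and $\xi_i\lr\bigvee\{\zeta_s\mid i\text{ occurs in }s\}$ for each $i$.
\end{lemma}
\begin{proof}
Write $\xi_i$ as $\exists u\,\theta_i$ with $\theta_i\in\Pi_k$.
In $\pa$, list the indices of the true $\xi_i$ in the order of their least witnesses, breaking ties by the index.
Let $\zeta_s$ say that this list begins with $s$.
This asserts the existence of witnesses satisfying a condition built from the $\theta_i$ by connectives and bounded quantifiers, so it is $\Sigma_{k+1}$ in $\pa$.
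The required properties are provable in $\pa$ and are conjunctions of implications between $\Sigma_{k+1}$ formulas.
Apply Lemma \ref{lem:imp}.
\end{proof}

Let $\Box$ express provability from $\pa$ and the true $\Pi_k$ sentences, and let $\Box_m$ use only the first $m$ axioms of $\pa$ together with these sentences.
Both predicates are $\Sigma_{k+1}$.
Free variables under a box are replaced by their numerals.
For this purpose we regard $\pa$ as a definitional extension of its usual version in a finite language.

For models of $\pa$, write $M\sqsubseteq N$ if $N$ is a $\Sigma_k$-elementary extension of $M$ and the restriction to $M$ of every relation definable in $N$ is definable in $M$, parameters being allowed.
This relation is reflexive and transitive.
We use two standard facts \cite{HP}.
\begin{description}
\item[Reflection.] $\pa\vdash\Box_m\vp\to\vp$ for every $m$ and every formula $\vp$.
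\item[Arithmetized completeness.] Let $M\models\pa$, and let $\Gamma$ be a definable set of sentences, consistent in the sense of $M$, which contains the standard axioms of $\pa$ and the $\Pi_k$ sentences true in $M$.
Then there is a model $N\sqsupseteq M$ of $\pa$ satisfying every standard formula with parameters from $M$ whose numerical instance lies in $\Gamma$.
\end{description}
In the second fact, $N$ is an end extension defined inside $M$, which is why $M\sqsubseteq N$.

\section{Finite frames and models of semi-classical arithmetic}\label{sec:models}
We first define propositional counterparts of $\Sigma_{k+j}$ and $\Pi_{k+j}$.

\begin{definition}
For a tree $T$, define finite sets of propositional formulas as follows:
\begin{itemize}
\item $S_0(T):=P_0(T):=\{\top,\bot\}$;
\item $S_{j+1}(T)$ consists of the disjunctions of sets of formulas $q_t\land F$ with $t\in T$ and $F\in P_j(T)$;
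\item $P_{j+1}(T)$ consists of the conjunctions of sets of formulas $q_t\to F$ with $t\in T$ and $F\in S_j(T)$.
\end{itemize}
Let $\A[T]$ be the finite set of formulas obtained from members of $\A$ by replacing variables of sort $\Sigma_m$ by members of $S_j(T)$ and variables of sort $\Pi_m$ by members of $P_j(T)$, where $j=\max(m-k,0)$.
\end{definition}

\begin{lemma}\label{lem:subst}
If $\Sigma_{k+1}$ formulas are substituted for the $q_t$, then every member of $\A[T]$ becomes a theorem of $\ha_k+\A$.
\end{lemma}
\begin{proof}
By induction on $j$, using Lemma \ref{lem:imp}.1, the members of $S_j(T)$ and $P_j(T)$ become equivalent in $\ha_k$ to formulas in $\Sigma_{k+j}$ and $\Pi_{k+j}$ respectively.
The formulas $\top$ and $\bot$ belong to every class.
\end{proof}

A \emph{$T$-system} is a family $(M_t)_{t\in T}$ of models of $\pa$ with $M_t\sqsubseteq M_u$ whenever $t\le u$.

\begin{proposition}\label{prop:model}
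Let $(M_t)$ be a $T$-system and $(X,\ell)$ a finite $T$-frame.
Let $\K$ be the Kripke model on $X$ with the structure $M_{\ell(x)}$ at $x$.
\begin{enumerate}
\item A $\Sigma_{k+1}$ formula with parameters is forced at $x$ iff it is true in $M_{\ell(x)}$.
\item $\K$ is a model of $\ha_k$.
\item If $(X,\ell)$ forces $\A[T]$, then $\K$ is a model of $\A$.
\end{enumerate}
\end{proposition}
\begin{proof}
Item 1 is proved by induction on the quantifier prefix.
A universal quantifier is met only in a $\Pi_k$ formula, and the truth of such a formula is the same at all later nodes.
This also shows that $\LEM{\Sigma_k}$ is forced.

For induction, we claim that $\{\vec a\mid x\Vdash\vp(\vec a)\}$ is definable in $M_{\ell(x)}$ for every $\vp$ and $x$.
We argue by induction on $\vp$.
For $\to$ and $\forall$, the set is an intersection, over the finitely many $y\ge x$, of restrictions of relations definable in $M_{\ell(y)}$.
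These restrictions are definable because $M_{\ell(x)}\sqsubseteq M_{\ell(y)}$.
The other cases are immediate.
Now suppose that $x$ forces the premises of an induction axiom for $\vp$.
For each $y\ge x$, induction in $M_{\ell(y)}$ shows that $y\Vdash\vp(a)$ for all $a\in M_{\ell(y)}$.
This proves item 2.

For item 3, we claim that a $\Sigma_{k+j}$ (resp.\ $\Pi_{k+j}$) formula with parameters in $M_t$ is forced at the same nodes of $\{x\mid t\le\ell(x)\}$ as some member of $S_j(T)$ (resp.\ $P_j(T)$).
For $j=0$, it is forced at all of these nodes or at none.
Let $\psi(\vec y)\in\Pi_{k+j}$ have parameters in $M_t$.
For $u\ge t$ and $\vec a\in M_u$, choose $F_{u,\vec a}\in P_j(T)$ for $\psi(\vec a)$.
Then $\exists\vec y\,\psi$ corresponds to $\bigvee_{u,\vec a}(q_u\land F_{u,\vec a})$, which has only finitely many distinct disjuncts.
In the same way, for $\psi\in\Sigma_{k+j}$, the formula $\forall\vec y\,\psi$ corresponds to $\bigwedge_{u,\vec a}(q_u\to F_{u,\vec a})$.
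By the claim, an instance of $\A$ with parameters at $x$ agrees above $x$ with a member of $\A[T]$.
\end{proof}

\section{A completeness theorem for individual formulas}\label{sec:complete}
Fix a propositional formula $B(p_1,\dots,p_n)$.

\begin{definition}
A \emph{coloured tree} is a tree $T$ with a monotone map $v$ from $T$ to the subsets of $\{1,\dots,n\}$.
We put $\pi_i:=\bigvee\{q_t\mid i\in v(t)\}$.
A \emph{morphism} of coloured trees is a monotone map preserving colours; it need not preserve the root.
We call $T$ \emph{bad for $(\A,B)$} if
\[
\Theta_T,\ \A[T]\ \nvdash_{\ipc}\ B(\vec\pi).
\]
\end{definition}

Badness is decidable, since intuitionistic propositional logic $\ipc$ is.
It holds iff some $T$-frame forces $\A[T]$ but not $B(\vec\pi)$, and then there is a finite such frame.

Coloured trees can be reduced to finitely many shapes, as in the theory of NNIL formulas \cite{Vis,IJY}.

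\begin{definition}
A \emph{pattern} is, inductively, a pair $\rho=(a,D)$ where $a\subseteq\{1,\dots,n\}$ and $D$ is a set of patterns $(a',D')$ with $a'\supsetneq a$.
We regard $\rho$ as the coloured tree with a root of colour $a$ and, above it, disjoint copies of the members of $D$.
Put
\[
\nu_\rho:=\bigwedge_{i\in a}p_i\to\bigvee_{i\notin a}p_i\lor\bigvee_{\rho'\in D}\nu_{\rho'}.
\]
There are finitely many patterns.
Let $\Bad(\A,B)$ be the set of those that are bad for $(\A,B)$.
For a node $t$ of a coloured tree $T$, define
\[
\rho_T(t):=\bigl(v(t),\{\rho_T(u)\mid u>t,\ v(u)\ne v(t)\}\bigr).
\]
\end{definition}

\begin{lemma}\label{lem:reduce}
If $T$ is bad for $(\A,B)$, then $\rho_T(r)\in\Bad(\A,B)$.
\end{lemma}
\begin{proof}
For $t\in T$, let $u_1<\dots<u_e$ be the nodes at which the colour changes on the path from $r$ to $t$.
Let $g(t)$ be the node of $\rho_T(r)$ reached by passing successively into $\rho_T(u_1),\dots,\rho_T(u_e)$.
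Then $g$ is a morphism from $T$ to $T':=\rho_T(r)$.

Let $(X,\ell)$ witness that $T$ is bad, and consider the $T'$-frame $(X,g\circ\ell)$.
Here $q_u$ denotes the same set as $\bigvee\{q_t\mid u\le g(t)\}$ did before, and each $\pi_i$ keeps its value.
By induction on $j$, every member of $S_j(T')$ or $P_j(T')$ denotes the same set as a member of $S_j(T)$ or $P_j(T)$ respectively.
Indeed, $(\bigvee_tq_t)\land F$ is equivalent to $\bigvee_t(q_t\land F)$, and $(\bigvee_tq_t)\to F$ to $\bigwedge_t(q_t\to F)$.
Hence the new frame forces $\A[T']$ but not $B(\vec\pi)$.
\end{proof}

Now let $\vec\sigma=\sigma_1(\vec z),\dots,\sigma_n(\vec z)$ be $\Sigma_{k+1}$ formulas.

\begin{definition}
We say that $\vec\sigma$ \emph{realizes} a coloured tree $T$ if there are a $T$-system $(M_t)$ and $\vec c\in M_r$ such that, for all $t$ and $i$, $M_t\models\sigma_i(\vec c)$ iff $i\in v(t)$.
For a pattern $\rho=(a,D)$ and $m\ge0$, define by recursion on $\rho$
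\[
\beta^m_\rho:=\bigwedge_{i\in a}\sigma_i\to\bigvee_{i\notin a}\sigma_i\lor\bigvee_{\rho'\in D}\gamma^m_{\rho'},
\qquad
\gamma^m_\rho:=\bigvee_{j\le m}\Box_j\beta^j_\rho .
\]
\end{definition}

Thus $\gamma^m_\rho$ is $\Sigma_{k+1}$, and $\beta^m_\rho$ is an implication between $\Sigma_{k+1}$ formulas.
For $j\le m$, the implication $\beta^j_\rho\to\beta^m_\rho$ is logically valid.
If $\vec\sigma$ realizes $T$ and $g:T'\to T$ is a morphism, then $\vec\sigma$ realizes $T'$, by the system $(M_{g(t)})$.

\begin{lemma}\label{lem:beta}
Let $\rho$ be a pattern.
\begin{enumerate}
\item $\ha_k$ proves $\gamma^m_\rho\to\beta^m_\rho$ and $\beta^m_\rho\to\nu_\rho(\vec\sigma)$.
\item If $\pa\nvdash\beta^m_\rho$ for every $m$, then $\vec\sigma$ realizes $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
By reflection, $\pa\vdash\gamma^m_\rho\to\beta^m_\rho$.
This formula is equivalent to an implication between $\Sigma_{k+1}$ formulas, so Lemma \ref{lem:imp} applies.
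The second implication follows by induction on $\rho$.

For item 2, compactness gives a nonstandard $M\models\pa$ and $\vec c\in M$ with $M\models\neg\beta^m_\rho(\vec c)$ for all standard $m$.
We show by induction on $\rho=(a,D)$ that any such $M$ is the root of a system realizing $\rho$ with parameters $\vec c$.
First, $M\models\sigma_i(\vec c)$ iff $i\in a$.
Let $\rho'\in D$.
In $M$, let $\Gamma_e$ consist of the first $e$ axioms of $\pa$, the true $\Pi_k$ sentences, and the sentences $\neg\beta^j_{\rho'}(\vec c)$ for $j\le e$.
For standard $e$, we have $M\models\neg\Box_e\beta^e_{\rho'}(\vec c)$, and $\neg\beta^e_{\rho'}$ logically implies $\neg\beta^j_{\rho'}$ for $j\le e$.
So $\Gamma_e$ is consistent in $M$.
By overspill it is consistent for some nonstandard $e$.
Arithmetized completeness gives $N\sqsupseteq M$ satisfying $\neg\beta^j_{\rho'}(\vec c)$ for all standard $j$.
Apply the induction hypothesis to $N$, for each $\rho'\in D$.
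\end{proof}

\begin{theorem}\label{thm:main}
For $\Sigma_{k+1}$ formulas $\vec\sigma$, the following are pairwise equivalent:
\begin{enumerate}
\item $\ha_k+\A\vdash B(\vec\sigma)$;
\item $\vec\sigma$ realizes no member of $\Bad(\A,B)$;
\item there is $m$ such that $\pa\vdash\beta^m_\rho$ for all $\rho\in\Bad(\A,B)$;
\item $\ha_k\vdash\nu_\rho(\vec\sigma)$ for all $\rho\in\Bad(\A,B)$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1\to2)$: Suppose that $\vec\sigma$ realizes a bad pattern $\rho$.
Apply Proposition \ref{prop:model} to the realizing system and a finite frame witnessing badness.
We get a model of $\ha_k+\A$ in which $\sigma_i(\vec c)$ is forced exactly where $\pi_i$ is.
Hence $B(\vec\sigma(\vec c))$ is not forced.

$(2\to3)$: Use Lemma \ref{lem:beta}.2 and the finiteness of $\Bad(\A,B)$.

$(3\to4)$: Use Lemmas \ref{lem:imp}.2 and \ref{lem:beta}.1.

$(4\to2)$: If $\vec\sigma$ realizes $\rho$, apply Proposition \ref{prop:model} to the frame $\rho$ with the identity labelling.
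By induction on $\rho$, the root does not force $\nu_\rho(\vec\sigma(\vec c))$.

$(3\to1)$: Fix $m$ as in item 3.
By Lemma \ref{lem:imp}, $\ha_k\vdash\beta^m_\rho$ for all bad $\rho$.
Suppose that item 1 fails.
Take a Kripke model $\K$ of $\ha_k+\A$ whose root $x_0$ does not force $B(\vec\sigma(\vec c))$.
We suppress the parameters $\vec c$.

Apply Lemma \ref{lem:race} to the finite list consisting of $\sigma_1,\dots,\sigma_n$ followed by the formulas $\gamma^m_\rho$ for \emph{all} patterns $\rho$.
Let $\ell(x)$ be the longest $s$ with $x\Vdash\zeta_s$.
Then $x$ forces a member of the list iff its index occurs in $\ell(x)$.
Let $T$ be the set of values of $\ell$, ordered by extension.
It is a tree with root $\ell(x_0)$.
Colour $s\in T$ by the set of $i\le n$ occurring in $s$.

The frame of $\K$ with the labelling $\ell$ is a $T$-frame in which $q_s$ and $\pi_i$ hold exactly where $\zeta_s$ and $\sigma_i$ do.
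It forces $\A[T]$ by Lemma \ref{lem:subst}, and it does not force $B(\vec\pi)$.
Hence $T$ is bad, and by Lemma \ref{lem:reduce} so is $\rho_T(\ell(x_0))$.
We reach a contradiction by showing that
\[
x\nVdash\beta^m_{\rho_T(\ell(x))}\quad\text{for every node }x.
\]

We argue by downward induction on $\ell(x)$.
Let $\rho_T(\ell(x))=(a,D)$.
Since $x\Vdash\sigma_i$ iff $i\in a$, it suffices to show $x\nVdash\gamma^m_{\rho'}$ for $\rho'\in D$.
There is a node $y$ with $\ell(y)>\ell(x)$ and $\rho'=\rho_T(\ell(y))$.
It need not lie above $x$.
But if $x\Vdash\gamma^m_{\rho'}$, then the index of this formula occurs in $\ell(x)$, hence in $\ell(y)$, and so $y\Vdash\gamma^m_{\rho'}$.
By Lemma \ref{lem:beta}.1, $y\Vdash\beta^m_{\rho'}$, contrary to the induction hypothesis.
\end{proof}

\begin{remark}
Finite Kripke models force the double negation shift for all formulas.
The proof of $(1\to2)$ therefore shows that adding this scheme to $\ha_k+\A$ yields no new theorems in $B[\Sigma_{k+1}]$.
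\end{remark}

\section{Derivability and conservation theorems}\label{sec:cons}
To pass from formulas to schemes, we need sentences that realize a prescribed tree and as little else as possible.
We use Solovay's function \cite{Sol}, which was combined with Smory\'nski's models in \cite{AM}.

\begin{lemma}\label{lem:sol}
For every coloured tree $T$, there are $\Sigma_{k+1}$ sentences $\vec\sigma$ which realize a coloured tree $T'$ if and only if there is a morphism $T'\to T$.
\end{lemma}
\begin{proof}
By the diagonal lemma, define in $\pa$ a function $h$ with values in $T$ as follows.
Let $\lambda_t$ say that $h$ is eventually constant with value $t$.
Put $h(0)=r$.
Put $h(e+1)=t$ if $t>h(e)$ and $e$ codes a proof of $\neg\lambda_t$ from $\pa$ and true $\Pi_k$ sentences, and put $h(e+1)=h(e)$ otherwise.
The graph of $h$ is $\Sigma_{k+1}$.
Let $\eta_t$ be the $\Sigma_{k+1}$ sentence $\exists e\,(h(e)\ge t)$, and put $\sigma_i:=\bigvee\{\eta_t\mid i\in v(t)\}$.

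Provably in $\pa$, exactly one $\lambda_t$ holds, and under $\lambda_t$ we have $\sigma_i$ iff $i\in v(t)$.
Since a provable sentence has arbitrarily large proofs, $\pa\vdash\lambda_t\to\neg\Box\neg\lambda_u$ for $t<u$.
Also $\mathbb N\models\lambda_r$, because $\lambda_t$ with $t\ne r$ implies $\Box\neg\lambda_t$, and $\Box$ is sound.
Starting from $M_r=\mathbb N$, arithmetized completeness gives a $T$-system with $M_t\models\lambda_t$.
So $\vec\sigma$ realizes $T$, and hence every $T'$ with a morphism to $T$.

Conversely, let $(N_u)_{u\in T'}$ realize $T'$.
Let $g(u)$ be the $t$ with $N_u\models\lambda_t$.
Then $g$ preserves colours.
It is monotone because the sentences $\eta_t$ persist under $\sqsubseteq$.
\end{proof}

\begin{theorem}\label{thm:compare}
Let $B,B'$ be formulas in $p_1,\dots,p_n$.
The following are pairwise equivalent, and they are decidable in $k,\A,\A',B,B'$:
\begin{enumerate}
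\item for all $\Sigma_{k+1}$ formulas $\vec\sigma$, if $\ha_k+\A\vdash B(\vec\sigma)$ then $\ha_k+\A'\vdash B'(\vec\sigma)$;
\item the same holds for all $\Sigma_{k+1}$ sentences $\vec\sigma$;
\item for every $\rho'\in\Bad(\A',B')$, there are $\rho\in\Bad(\A,B)$ and a morphism $\rho\to\rho'$.
\end{enumerate}
\end{theorem}
\begin{proof}
Item 3 is decidable, and $(1\to2)$ is trivial.

$(2\to3)$: Given $\rho'\in\Bad(\A',B')$, take $\vec\sigma$ for $\rho'$ by Lemma \ref{lem:sol}.
By Theorem \ref{thm:main}, $\ha_k+\A'\nvdash B'(\vec\sigma)$, and hence $\ha_k+\A\nvdash B(\vec\sigma)$.
So $\vec\sigma$ realizes some $\rho\in\Bad(\A,B)$, and there is a morphism $\rho\to\rho'$.

$(3\to1)$: If $\ha_k+\A'\nvdash B'(\vec\sigma)$, then $\vec\sigma$ realizes some $\rho'\in\Bad(\A',B')$.
By item 3 it realizes a member of $\Bad(\A,B)$.
Thus $\ha_k+\A\nvdash B(\vec\sigma)$.
\end{proof}

The three parts of Theorem \ref{thm:A} are the cases $B=\top$, $B=B'$ and $\A=\A'$.
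For derivability, a single propositional test suffices.
Colour each $s\in R_n$ by its set of entries.

\begin{corollary}\label{cor:deriv}
$\ha_k+\A$ proves all of $B[\Sigma_{k+1}]$ if and only if
\[
\Theta_{R_n},\ \A[R_n]\ \vdash_{\ipc}\ B(\vec\pi).
\]
If this fails, then some instance of $B$ by $\Sigma_{k+1}$ sentences fails in a model of $\ha_k+\A$ on a finite frame.
\end{corollary}
\begin{proof}
The ``if'' direction follows from Lemmas \ref{lem:race} and \ref{lem:subst}.
If the test fails, then $R_n$ is bad.
Realize it by Lemma \ref{lem:sol} and apply Proposition \ref{prop:model}.
\end{proof}

\begin{corollary}
Given $k$, $\A$ and a principle $C$ whose sorts have index at most $k+1$, it is decidable whether $\ha+\A$ proves both $\LEM{\Sigma_k}$ and $C$.
\end{corollary}
\begin{proof}
We test whether $\ha_j+\A\vdash\LEM{\Sigma_{j+1}}$ for each $j<k$, and whether $\ha_k+\A\vdash C$.
Over $\ha_k$, a variable of $C$ of sort $\Pi_{k+1}$ can be replaced by a negated variable of sort $\Sigma_{k+1}$.
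A variable of lower sort can be eliminated by considering the two values $\top$ and $\bot$.
So Corollary \ref{cor:deriv} applies to every test.
\end{proof}

We turn to conservation theorems for $\pa$.
Call a pattern \emph{$B$-classical} if each of its colours, read as a truth assignment, satisfies $B$ classically.
Let $\mathcal C_B$ be the finite set of principles $\Theta_\rho\to B(\vec\pi)$, where $\rho$ is $B$-classical and all the variables $q_t$ have sort $\Sigma_{k+1}$.

\begin{theorem}\label{thm:least}
Let $\mathsf T$ be any theory containing $\ha_k$.
Then $\pa$ is $B[\Sigma_{k+1}]$-conservative over $\mathsf T$ if and only if $\mathsf T\vdash\mathcal C_B$.
\end{theorem}
\begin{proof}
Suppose $\pa\vdash B(\vec\sigma)$.
Every pattern realized by $\vec\sigma$ is $B$-classical, because a system consists of models of $\pa$.
No $B$-classical $\rho$ is bad for $(\mathcal C_B,B)$, because $\mathcal C_B[\rho]$ contains an equivalent of $\Theta_\rho\to B(\vec\pi)$.
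By Theorem \ref{thm:main}, $\ha_k+\mathcal C_B\vdash B(\vec\sigma)$.

Conversely, assume conservativity.
Let $\rho$ be $B$-classical, and let $\xi_t\in\Sigma_{k+1}$ for $t\in\rho$.
Apply Lemma \ref{lem:race} to the $\xi_t$, so that the sequences $s$ consist of nodes of $\rho$.
Define $g(s)\in\rho$ by starting at the root, reading $s$ from left to right, and moving to an entry whenever it lies above the current position.
The map $g$ is monotone.
Put $\xi'_t:=\bigvee\{\zeta_s\mid t\le g(s)\}$.
Then $\ha_k\vdash\Theta_\rho(\vec\xi')$, so $\pa$ proves $B(\vec\pi(\vec\xi'))$, and hence so does $\mathsf T$.

Now reason in $\ha_k$ and assume $\Theta_\rho(\vec\xi\,)$.
If $\zeta_s$ holds, then the entries of $s$ form a chain, and $g(s)$ is its greatest member (the root if $s$ is empty).
It follows that $\xi_t\lr\xi'_t$ for all $t$.
Therefore $\mathsf T\vdash\Theta_\rho(\vec\xi\,)\to B(\vec\pi(\vec\xi\,))$.
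\end{proof}

\begin{remark}
For $B=\neg p_1\lor\neg p_2$, the resulting principle is a familiar one.
Let $\ha\subseteq\mathsf T\subseteq\pa$, and suppose that $\pa$ is $(\Pi_{k+1}\lor\Pi_{k+1})$-conservative over $\mathsf T$.
Then $\mathsf T\supseteq\ha_k$ by \cite[Lemma 5.5]{FK}.
Applying Lemma \ref{lem:race} to $\sigma_1,\sigma_2$, we get $\mathsf T\vdash\neg\zeta_{\langle1\rangle}\lor\neg\zeta_{\langle2\rangle}$.
Under $\neg(\sigma_1\land\sigma_2)$, each $\sigma_i$ implies $\zeta_{\langle i\rangle}$.
So $\mathsf T$ proves double negation elimination for $\Pi_{k+1}\lor\Pi_{k+1}$.
By \cite[Section 5.2]{FK}, this principle implies conservativity for their class $\mathrm U_{k+1}$.
Hence the three conservation properties compared in \cite[Remark 5.20]{FK} coincide.
\end{remark}

\section{Omniscience principles and choice}\label{sec:choice}
Let $\el$ be elementary intuitionistic analysis \cite{TvD}.
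Let $\AC$ be the scheme $\forall x\exists y\,\vp(x,y)\to\exists\alpha\forall x\,\vp(x,\alpha(x))$, and let $\AC!$ be its variant with $\exists!y$ in the premise.
A $\Sigma^0_1$ formula is one equivalent to a formula $\exists i\,\alpha(i)\ne0$.
In this section $\A$ is a finite set of propositional formulas.
Its members and $B$ are read as omniscience principles, so that each variable ranges over the statements $\exists i\,\alpha(i)\ne0$, with $\alpha$ universally quantified.
The construction of Lemma \ref{lem:race}, with $k=0$, works for $\Sigma^0_1$ formulas in $\el$.

Over $\el$ itself nothing new happens.
Interpreting function variables by total recursive functions shows that $\el+\A\vdash B$ iff the corresponding implication between $\Sigma_1$-principles holds over $\ha$.
The effect of choice is the following.

\begin{lemma}\label{lem:split}
Let $\sigma$ be $\Sigma^0_1$, and let $\vp,\psi$ be arbitrary.
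\begin{enumerate}
\item In $\el+\AC$, if $\sigma\to\vp\lor\psi$, then there are incompatible $\Sigma^0_1$ statements $\sigma^0,\sigma^1$ with $\sigma\lr\sigma^0\lor\sigma^1$, $\sigma^0\to\vp$ and $\sigma^1\to\psi$.
\item In $\el+\AC!$, the same holds when $\psi$ is $\neg\vp$. In that case $\sigma^0\lr\sigma\land\vp$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta(x)$ say that $x$ is the least witness of $\sigma$.
For each $x$, there is $i\le1$ such that either $\neg\theta(x)$ and $i=0$, or $\theta(x)$, $\vp$ and $i=0$, or $\theta(x)$, $\psi$ and $i=1$.
This $i$ is unique if $\psi$ is $\neg\vp$.
Take a choice function $\alpha$ and put $\sigma^i:=\exists x(\theta(x)\land\alpha(x)=i)$.
\end{proof}

\begin{definition}
A \emph{graded frame} is a finite partial order $X$ with a monotone map $d:X\to\omega$.
A \emph{$j$-block at $x$} is a connected component of $\{y\ge x\mid d(y)\ge j\}$ under comparability.
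A set is \emph{admissible at $x$} if it is a union of blocks at $x$, possibly for different $j$.
The frame \emph{validates} a formula if each $x$ forces it under every valuation by sets admissible at $x$.
The frame is \emph{split} if every block has a least element.
\end{definition}

\begin{theorem}\label{thm:choice}
The following are pairwise equivalent:
\begin{enumerate}
\item $\el+\AC!+\A\vdash B$;
\item $\izf+\A\vdash B$;
\item every graded frame validating $\A$ validates $B$.
\end{enumerate}
The same is true with $\AC$ in item 1, $\izf+\DC$ in item 2, and split graded frames in item 3.
\end{theorem}

In both versions, $(1\to2)$ is immediate.
We prove $(2\to3)$ in Section \ref{sub:top}, and $(3\to1)$ in Sections \ref{sub:unique} and \ref{sub:countable}.
Theorem \ref{thm:B} follows, since item 1 and the negation of item 3 are both recursively enumerable.

\subsection{Topological models}\label{sub:top}
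The Heyting-valued universe over a topological space satisfies $\izf$.
Its elements of $\mathbb N^{\mathbb N}$ are given locally by continuous maps $\alpha$ into Baire space, and $\exists i\,\alpha(i)\ne0$ has the value
\[
V(\alpha):=\{p\mid\exists i\ \alpha(p)(i)\ne0\}.
\]
See \cite{Gra,FH}.
The use of ultrafilters below is inspired by \cite{HL}.

Fix a graded frame $(X,d)$, let $h=\max d$, and let $\mathcal U$ be a nonprincipal ultrafilter on $\omega$.
Let $s$ be a sequence of natural numbers with $|s|\le h$.
A \emph{large tree on $s$} is a set $L$ of extensions of $s$, of length at most $h$, such that
\begin{itemize}
\item $s\in L$, and $L$ is closed under initial segments extending $s$;
\item $\{i\mid u^\frown i\in L\}\in\mathcal U$ for every $u\in L$ with $|u|<h$.
\end{itemize}
For $u\in L$, the extensions of $u$ in $L$ form a large tree $L_u$.
Large trees on $s$ are closed under finite intersections.
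Moreover:
\begin{itemize}
\item[(H)] If a large tree on $s$ is coloured with finitely many colours, then on some large subtree on $s$ the colour depends only on the length.
\end{itemize}
This follows by induction on $h-|s|$: thin each $L_{s^\frown i}$, and keep $\mathcal U$-many $i$ that give the same list of colours.

Let $Y:=\{(x,s)\mid x\in X,\ s\in\omega^{d(x)}\}$, with the basic open sets
\[
N(x,s,L):=\{(y,u)\in Y\mid y\ge x,\ u\in L\},\qquad L\text{ a large tree on }s.
\]
If $(y,u)\in N(x,s,L)$, then $N(y,u,L_u)\subseteq N(x,s,L)$.
So these sets form a base, and those with fixed $(x,s)$ form a neighbourhood base at $(x,s)$.
The projection $f$ from $N(x,s,L)$ onto $\{y\mid y\ge x\}$ is continuous and open when upsets are taken as open.
Hence $f^{-1}$ is an embedding of Heyting algebras.

\begin{lemma}\label{lem:top}
Let $N=N(x,s,L)$.
\begin{enumerate}
\item For every continuous $\alpha:N\to\omega^\omega$, there is a set $G$ admissible at $x$ such that $V(\alpha)$ agrees with $f^{-1}(G)$ on some neighbourhood of $(x,s)$.
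\item For every $G$ admissible at $x$, there is a continuous $\alpha:N\to\omega^\omega$ with $V(\alpha)=f^{-1}(G)$.
\item If the frame is split, then every open cover of $N$ is refined by a partition of $N$ into basic open sets.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By (H), we may shrink $L$ so that $V(\alpha)\cap N=f^{-1}(G)$ for some set $G$.
Let $y\in G$, and let $C$ be the $d(y)$-block at $x$ containing $y$.
We show $C\subseteq G$.
Choose $(y,u)\in N$ and $i$ with $\alpha(y,u)(i)\ne0$.
The set $O:=\{p\in N\mid\alpha(p)(i)\ne0\}$ is clopen in $N$.
By (H), there are a large tree $L'\subseteq L_u$ on $u$ and a set $E\subseteq C$ such that, for $z\in C$ and $u'\in L'$ of length $d(z)$, we have $(z,u')\in O$ iff $z\in E$.
If $z\le z'$, every neighbourhood of $(z,u')$ contains a point $(z',u'')$ with $u''\in L'$.
So $E$ and $C\setminus E$ are both upward closed.
Since $C$ is connected and $y\in E$, we get $E=C$.
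As $O\subseteq V(\alpha)$, this gives $C\subseteq G$.

2. By adding functions, it suffices to treat a $j$-block $C$.
If $j\le d(x)$, take $\alpha$ constant.
Otherwise, let $\alpha(y,u)(i)$ be $1$ if $y\in C$ and the $j$th entry of $u$ is $i$, and $0$ if not.
If $d(y)\ge j$, this value is constant on $N(y,u,L_u)$.
If $d(y)<j$, it is $0$ on the neighbourhood obtained by deleting from $L_u$ the sequences with $j$th entry $i$.
So $\alpha$ is continuous, and $V(\alpha)=f^{-1}(C)$.

3. We use downward induction on $d(x)$.
Choose $L'\subseteq L$ such that $N':=N(x,s,L')$ lies in a member of the cover.
Let $(y,u)\in N\setminus N'$.
Let $j>d(x)$ be least with $u{\restriction}j\notin L'$, let $z$ be the least element of the $j$-block at $x$ containing $y$, and put $u_1:=u{\restriction}d(z)$.
Then
\[
(y,u)\in N(z,u_1,L_{u_1})\subseteq N\setminus N',
\]
and every point of this basic set yields the same pair $(z,u_1)$.
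So these sets partition $N\setminus N'$.
Since $d(z)>d(x)$, the induction hypothesis applies to each of them.
\end{proof}

\begin{proof}[Proof of $(2\to3)$ in Theorem \ref{thm:choice}]
Suppose that $(X,d)$ validates $\A$ but not $B$.
By Lemma \ref{lem:top}.1, near any point $(x,s)$ an instance of a member of $\A$ has the value $f^{-1}$ of a propositional instance admissible at $x$.
So the model over $Y$ satisfies $\A$.
By Lemma \ref{lem:top}.2, it does not satisfy $B$.

If the frame is split, the model also satisfies $\DC$.
Suppose that a basic open set $N$ forces that $a_0\in S$ and that every element of $S$ has an $R$-successor in $S$.
By Lemma \ref{lem:top}.3, partition $N$ into basic open sets, each forcing some name to be an $R$-successor of $a_0$ in $S$.
Repeat this inside each piece, and continue.
The names attached to the $n$th partition glue to a name $a_n$.
Then $N$ forces $a_n\in S$ and $a_n\mathrel Ra_{n+1}$ for all $n$, so $(a_n)$ gives the required sequence.
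\end{proof}

\subsection{Completeness for unique choice}\label{sub:unique}
\begin{proof}[Proof of $(3\to1)$ for $\AC!$]
For $C\subseteq R_n$, put
\[
\vp_C:=\neg\neg\bigvee_{t\in C}\Bigl(q_t\land\bigwedge_{u>t}\neg q_u\Bigr).
\]
For a set $Q$ of pairs $(t,C)$, put
\[
\chi_Q:=\bigvee_{(t,C)\in Q}(q_t\land\vp_C),\qquad
\delta_Q:=\bigwedge_{(t,C)\in Q}(q_t\to\vp_C\lor\neg\vp_C).
\]
Let $\Gamma$ consist of $\Theta_{R_n}$ and all formulas $\bigwedge_i\delta_{Q_i}\to A(\chi_{Q_1},\chi_{Q_2},\dots)$ with $A\in\A$.
By Lemma \ref{lem:split}.2, substituting the formulas $\zeta_t$ of Lemma \ref{lem:race} for the $q_t$ turns the members of $\Gamma$ into theorems of $\el+\AC!+\A$.
So if item 1 fails, some finite $R_n$-frame $(X,\ell)$ forces $\Gamma$ but not $B(\vec\pi)$.
Identifying maximal nodes with the same label does not affect forcing, so we may assume that distinct maximal nodes have distinct labels.
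Put $d(x):=|\ell(x)|$.

Let $H$ be a $j$-block at $x$.
By connectedness, the labels in $H$ share an initial segment $t$ of length $j$.
Let $C$ be the set of labels of the maximal nodes in $H$.
Consider $y\ge x$ with $y\Vdash q_t$.
If $y\in H$, then all maximal nodes above $y$ are in $H$, so $y\Vdash\vp_C$.
Otherwise $y$ lies in another $j$-block, so no maximal node above $y$ has its label in $C$, and $y\Vdash\neg\vp_C$.
Thus $x\Vdash q_t\to\vp_C\lor\neg\vp_C$, and $H$ is the set of nodes above $x$ forcing $q_t\land\vp_C$.

Every set admissible at $x$ is therefore defined by some $\chi_Q$ with $x\Vdash\delta_Q$.
Hence $(X,d)$ validates $\A$.
Above any $x$, each $q_t$ defines a union of $|t|$-blocks.
So the $\pi_i$ define admissible sets, and $(X,d)$ does not validate $B$.
\end{proof}

\subsection{Completeness for countable choice}\label{sub:countable}
Suppose $\el+\AC+\A\nvdash B$.
Take a Kripke model $\K$ of this theory with a node $w_0$ that does not force some instance $B(\vec\sigma)$.
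Let $\Phi$ be the finite set of subformulas of $B$ and of the members of $\A$.

A \emph{configuration} $c$ consists of a node $w$ of $\K$, a tree $T$, a strictly increasing map $d:T\to\omega$, and $\Sigma^0_1$ formulas $\xi_t$ $(t\in T)$ with parameters at $w$.
We require that $w\Vdash\Theta_T(\vec\xi\,)$ and that $w\nVdash\xi_t$ for $t\ne r$.
A \emph{valuation} $V$ on $T$ assigns an upset of $T$ to each variable in $\Phi$.
Let $\vp^V$ result from $\vp\in\Phi$ by substituting $\bigvee_{u\in V(p)}\xi_u$ for each variable $p$.
Under the hypothesis $\xi_t$, this formula depends, up to equivalence at $w$, only on the restriction of $V$ to $T_{\ge t}$.

We call $c$ \emph{saturated} if the following hold for all $t$ and $V$:
\begin{itemize}
\item[(a)] $w\nVdash\xi_t\to\bigvee_{u>t}\xi_u$;
\item[(b)] if $\vp\lor\psi\in\Phi$ and $w\Vdash\xi_t\to(\vp\lor\psi)^V$, then $w\Vdash\xi_t\to\vp^V$ or $w\Vdash\xi_t\to\psi^V$.
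\end{itemize}
Both conditions always hold at the root.
A configuration $c'=(w',T',d',\vec\xi')$ \emph{refines} $c$ via a monotone map $g:T'\to T$ if $w'\ge w$, $d'=d\circ g$, and
\[
w'\Vdash\xi_t\lr\bigvee\{\xi'_u\mid t\le g(u)\}\quad\text{for all }t\in T.
\]
Refinements compose.
At $w'$, the formula $\vp^V$ of $c$ is equivalent to the formula $\vp^{g^{-1}V}$ of $c'$.

We assign ordinals below $\varepsilon_0$.
Let $n_t$ be the number of pairs $(\vp,V)$, with $\vp\in\Phi$ and $V$ a valuation on $T_{\ge t}$, such that $w\nVdash\xi_t\to\vp^V$.
If $t_1,\dots,t_e$ are the immediate successors of $t$, put
\[
o_t:=\omega\cdot(\omega^{o_{t_1}}\oplus\dots\oplus\omega^{o_{t_e}})+n_t,
\]
where $\oplus$ is the natural sum.
The \emph{rank} of $c$ is $o_r$.
We note three properties.
\begin{itemize}
\item[(i)] If $t<u$, then $o_u<o_t$.
\item[(ii)] If the shape of $T_{\ge t}$ is kept and no $n_u$ with $u\ge t$ increases, then $o_t$ does not increase. It decreases if $n_t$ does.
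\item[(iii)] Let $t\ne r$. Replacing $T_{\ge t}$ by finitely many trees whose roots have ordinals below $o_t$ lowers the rank, however the numbers $n_u$ for $u<t$ change.
\end{itemize}
Property (iii) holds because the natural sum decreases at each node below $t$.

\begin{lemma}\label{lem:sat}
Every configuration has a saturated refinement at the same node of $\K$, with no greater rank, via a map preserving the root.
\end{lemma}
\begin{proof}
If (a) fails at $t$, delete $t$ from the tree.
This gives a refinement via the inclusion, and the rank decreases by (i) and (iii).

Suppose that (b) fails at $t$ for $\vp\lor\psi$ and $V$.
By Lemma \ref{lem:split}.1, split $\xi_t$ at $w$ into $\sigma^0,\sigma^1$, which imply $\vp^V,\psi^V$ respectively.
Replace $T_{\ge t}$ by two copies, carrying the formulas $\xi_u\land\sigma^0$ and $\xi_u\land\sigma^1$ and the old values of $d$.
This gives a refinement via the projection.
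Under $\sigma^i$, the formulas of the $i$th copy are equivalent to the old ones.
So no $n_u$ increases in either copy, and $n_t$ decreases in both.
By (ii) and (iii), the rank decreases.
Since ranks are ordinals, the process terminates.
\end{proof}

\begin{proof}[Proof of $(3\to1)$ for $\AC$]
Apply Lemma \ref{lem:race} to $\vec\sigma$.
Keep the part of $R_n$ above the longest $s$ with $w_0\Vdash\zeta_s$, let $d$ be the length, and saturate.
This gives a saturated configuration $c_0$ with a valuation $V_0$ such that $w_0\nVdash B^{V_0}$.

We generate a tree $\mathcal D$ of saturated configurations with root $c_0$.
Let $c=(w,T,d,\vec\xi\,)$ be given.
Consider each $t$, $V$ and $\vp\to\psi\in\Phi$ such that
\[
w\nVdash\xi_t\to(\vp\to\psi)^V\quad\text{and}\quad w\nVdash\xi_t\to\vp^V.
\]
Choose $w'\ge w$ forcing $\xi_t\land\vp^V$ but not $\psi^V$.
Let $t'\ge t$ be greatest with $w'\Vdash\xi_{t'}$.
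Then $T_{\ge t'}$ at $w'$ is a configuration refining $c$ via the inclusion.
It has smaller rank.
If $t'\ne r$, this follows from (i) and (ii).
If $t'=r$, then $t=r$ and $\vp^V$ has become forced, so (ii) applies.
Saturate it by Lemma \ref{lem:sat}, and make the result a child of $c$.
The tree $\mathcal D$ is finitely branching and ranks decrease along it, so it is finite.

For $c\le c'$ in $\mathcal D$, let $g_{c'c}$ be the composite refinement map.
Define
\[
X:=\{(c,t)\mid c\in\mathcal D,\ t\in T_c\},\qquad
(c,t)\le(c',u)\ \text{ iff }\ c\le c'\text{ and }t\le g_{c'c}(u),
\]
and put $d(c,t):=d_c(t)$.
This is a graded frame.

Fix $(c,t)$ and $j$.
Let $t_1,\dots,t_e$ be the minimal nodes of $T_c$ above $t$ with $d_c\ge j$.
Since refinement maps preserve $d$, the set $\{y\ge(c,t)\mid d(y)\ge j\}$ is the union of the cones above the points $(c,t_i)$.
These cones are disjoint, because the $t_i$ are incomparable in a tree.
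So they are the $j$-blocks at $(c,t)$, and the frame is split.
Every $t'\ge t$ occurs as some $t_i$ for $j=d_c(t')$.
Hence the valuations admissible at $(c,t)$ are exactly the restrictions of the valuations
\[
\overline V(p):=\{(c',u)\mid c\le c',\ g_{c'c}(u)\in V(p)\},\qquad V\text{ a valuation on }T_c.
\]

We claim that, for all $\vp\in\Phi$ and all $c,t,V$,
\[
(c,t)\Vdash\vp\text{ under }\overline V\quad\text{iff}\quad w_c\Vdash\xi_t\to\vp^V.
\]
We argue by induction on $\vp$.
Variables and $\bot$ are handled by (a), disjunctions by (b), and conjunctions are immediate.

Suppose $w_c\Vdash\xi_t\to(\vp\to\psi)^V$, and let $(c',u)\ge(c,t)$ force $\vp$.
Write $g=g_{c'c}$.
Above $(c',u)$, the valuation $\overline V$ agrees with $\overline{g^{-1}V}$.
By the induction hypothesis, $w_{c'}\Vdash\xi'_u\to\vp^V$.
Also $w_{c'}\Vdash\xi'_u\to\xi_t$.
So $w_{c'}\Vdash\xi'_u\to\psi^V$, and $(c',u)\Vdash\psi$.

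Conversely, suppose $w_c\nVdash\xi_t\to(\vp\to\psi)^V$.
If $w_c\Vdash\xi_t\to\vp^V$, then $(c,t)$ forces $\vp$ but not $\psi$.
Otherwise we constructed a child $c'$ for $t$, $V$ and $\vp\to\psi$.
The point $(c',r')$, where $r'$ is the root of $T_{c'}$, lies above $(c,t)$ and forces $\vp$ but not $\psi$.
This proves the claim.

For $A\in\A$, each $A^V$ is an instance of the principle $A$ and so is forced in $\K$.
By the claim, $(X,d)$ validates $\A$.
At the root of $c_0$, the valuation $\overline{V_0}$ refutes $B$.
\end{proof}

\section{Interrelations between the base theories}\label{sec:compare}
The three decidable relations are different.
Let LLPO be $\neg(p_1\land p_2)\to\neg p_1\lor\neg p_2$, and put
\[
K(p;\vp,\psi):=(p\to\vp\lor\psi)\to(p\to\vp)\lor(p\to\psi).
\]

\begin{proposition}
\leavevmode
\begin{enumerate}
\item LLPO implies $K(p;\neg q,\neg\neg q)$ over $\el+\AC!$, but the corresponding implication between $\Sigma_1$-principles fails over $\ha$.
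\item LLPO implies $K(p;q,\neg q')$ over $\el+\AC$, but not over $\izf$.
\end{enumerate}
\end{proposition}
\begin{proof}
For the positive parts, split $p$ by Lemma \ref{lem:split} and apply LLPO to the two pieces.
For the negative parts, note that LLPO is forced whenever the values of $p_1$ and $p_2$ are comparable under inclusion.

For item 1, take the frame generated by $x<a<a'$ and $x<b$.
Label it in the chain $0<1<2$ by $\ell(x)=0$, $\ell(a)=\ell(b)=1$ and $\ell(a')=2$.
It forces every instance of LLPO by members of $S_1$.
It refutes $K(p;\neg q,\neg\neg q)$ when $p$ and $q$ mean $\ell\ge1$ and $\ell\ge2$.
Apply Lemma \ref{lem:sol} and Proposition \ref{prop:model} with $k=0$.

For item 2, take the frame generated by $x<a<c$, $x<b<c$ and $b<e$.
Put $d(x)=0$, $d(a)=1$, $d(b)=d(c)=2$ and $d(e)=3$.
At every node the blocks form a chain, so the frame validates LLPO.
It refutes $K(p;q,\neg q')$ when $p,q,q'$ mean $d\ge1$, $d\ge2$ and $d\ge3$.
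Apply Theorem \ref{thm:choice}.
\end{proof}

By item 1, $\el+\AC!+\mathrm{LLPO}$ is not conservative over $\ha$ with LLPO for $\Sigma_1$ formulas.
This contrasts with Goodman's theorem \cite{Goo} that choice alone is conservative over $\ha$.

Two problems are not settled here.
First, Theorem \ref{thm:A} treats conclusions of level $k+1$ only in the presence of $\LEM{\Sigma_k}$.
We do not know whether derivability over $\ha$ is decidable for arbitrary conclusions, such as $\Sigma_2$-principles that do not imply $\LEM{\Sigma_1}$.
Second, Theorem \ref{thm:B} does not cover principles with inner quantifiers over sequences, such as weak Markov's principle.

\end{document}
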